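\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\HH{\mathbb H}\def\VV{\mathbb V}\def\KK{\mathbb K}\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\cN{\mathcal N}\def\tN{\widetilde{\mathcal N}}\def\cW{\mathcal W}
\def\cP{\mathcal P}\def\cM{\mathcal M}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cO{\mathcal O}\def\cJ{\mathcal J}\def\cF{\mathcal F}\def\cU{\mathcal U}
\def\fm{\mathfrak m}\def\dd{\mathsf d}\def\de{\delta}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[Slow--fast systems with a Navier--Stokes fast component]{Large deviations and exit times for slow--fast systems with a hypoelliptic Navier--Stokes fast component}
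\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for a fully coupled two-time-scale system. The slow component solves a Burgers equation or an ordinary differential equation. The fast component solves the two-dimensional Navier--Stokes equations at arbitrary positive viscosity, with white noise acting on as few as four Fourier modes. It is the only source of randomness, and its viscosity, forcing and noise amplitude depend on the slow variable. For a finite-dimensional slow variable we deduce the Arrhenius law for the exit time from a neighbourhood of a stable state, and we locate the exit point.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large deviation principle (LDP), as $\de\to0$, for the system
\begin{equation}\label{system}
\left\{\begin{aligned}
\partial_tX^\de&=\partial_\xi^2X^\de+\tfrac12\partial_\xi(X^\de)^2+f(X^\de,Y^\de),\qquad X^\de_t(0)=X^\de_t(1)=0,\\
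dY^\de&=\frac1\de\Big[\nu(\Pi X^\de)\Delta Y^\de-(\mathcal KY^\de)\cdot\nabla Y^\de+g(\Pi X^\de)\Big]dt+\frac1{\sqrt\de}\,\sigma(\Pi X^\de)\,dW_t .
\end{aligned}\right.
\end{equation}
The slow component $X^\de$ lives on $[0,1]$, and $\Pi$ projects onto an arbitrary finite number of its modes. The fast component $Y^\de$ is the vorticity of an incompressible fluid on the two-dimensional torus, $\mathcal K$ is the Biot--Savart operator, and $W$ is a Brownian motion in a few Fourier modes. We treat at the same time the case in which the first equation is replaced by $\dot X^\de=f(X^\de,Y^\de)$ in $\RR^N$.

The model comes from Hasselmann's description \cite{Ha} of the climate as a slow variable that is driven by a fast chaotic fluid, the weather, and acts back on it. Transitions between climate states are then large deviations from the averaged motion, caused by long spells of atypical weather. Kifer \cite{Ki} made this picture rigorous when the fast motion is a uniformly hyperbolic system or a nondegenerate Markov process on a compact space. Our aim is to do so when the fast motion solves the equations of a fluid.

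The averaging principle for stochastic equations goes back to Khasminskii \cite{Kh}. For stochastic partial differential equations see Cerrai and Freidlin \cite{CF} and Cerrai \cite{Ce}, and for the Burgers equation see \cite{DSXZ}.

Large deviations of finite-dimensional slow--fast systems are studied in \cite{FW,Ve,Ki,Pu,BDG,BGTV}, among many other works. In infinite dimensions the main results are those of Wang, Roberts and Duan \cite{WRD}, of Hu, Salins and Spiliopoulos \cite{HSS}, and of Sun, Wang, Xu and Yang \cite{SWXY}, whose two-time-scale Burgers system is our starting point; see also \cite{HLY}. These papers assume that the frozen fast equation is a strict contraction, which rules out every instability. In \cite{HSS,SWXY,HLY} the slow equation moreover carries a noise of intensity $\varepsilon\gg\de$. That noise produces the deviations, while the fast component stays in equilibrium.

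For the Navier--Stokes equations with fixed coefficients and no slow variable, a Donsker--Varadhan LDP is known. See \cite{JNPS} for nondegenerate kicks, and Nersesyan, Peng and Xu \cite{NPX} for the degenerate white noise of Hairer and Mattingly \cite{HM}. To our knowledge, no LDP was known for a fully coupled system whose fast component is a non-contractive partial differential equation.

We prove such an LDP (Theorem \ref{main}) and derive from it the asymptotics of exit times (Theorem \ref{exit}). No smallness condition is imposed on the Reynolds number or on the coupling. Since $\nu$ and $\sigma$ depend on the slow variable, and $g$ need not lie in the range of the noise, the coupling cannot be removed by Girsanov's theorem.

There are two obstacles. First, fast trajectories with nearby data or nearby parameters may separate exponentially, so the auxiliary process of Khasminskii's method need not approximate $Y^\de$. We replace it by a comparison inequality for occupation measures (Proposition \ref{harnack}). This reduces both bounds to blocks of a \emph{fixed} length in fast time, on which mere continuity in the parameter suffices. The proof compensates a change of initial datum by a shift of the noise, an idea taken from \cite{HM,KNS}. Our shifts are piecewise constant, and no quantitative bound on the Malliavin matrix is needed.

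Second, we have no modulus of continuity for the Donsker--Varadhan functional with respect to the slow variable. Errors in the parameter of the fluid therefore cannot be absorbed by Gronwall's lemma, and there is no slow noise with which to correct them. We correct them by means of the fluid itself, during short pauses inserted in the target path. Slowing down a path is a known device in finite dimensions \cite[Chapter 6]{DE}. Here infinitely many slow modes cannot be steered and keep moving during each pause, which creates new errors. We close this loop by parabolic regularity.

Section 2 contains the assumptions and the main results. Section 3 studies the frozen equation and the skeleton equation. The large deviation bounds are proved in Section 4, and the exit problem is solved in Section 5. The Appendix collects the facts about the Burgers and Navier--Stokes equations. The letter $C$ denotes a constant that may change from line to line.

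\section{Notations and main results}

We write the slow equation as $\dot X=AX+B(X)+f(X,Y)$ and consider two cases.
\begin{itemize}
\item \emph{Burgers case:} $\HH=L^2(0,1)$, $\VV=H^1_0(0,1)$, $A$ is the Dirichlet Laplacian, $B(x)=x\partial_\xi x$, and $\Pi$ is the orthogonal projection onto the first $N$ eigenfunctions of $A$.
\item \emph{ODE case:} $\HH=\VV=\RR^N$, $A=0$, $B=0$, and $\Pi$ is the identity.
\end{itemize}
The norms of $\HH$ and $\VV$ are $|\cdot|$ and $\|\cdot\|$, and $\VV^{-1}$ is the dual of $\VV$.

Let $\KK$ be the space of mean-zero functions in $L^2((\RR/2\pi\ZZ)^2)$. Its norm is also written $|\cdot|$, and $\|y\|=|\nabla y|\in[0,\infty]$, so that $|y|\le\|y\|$. Put
\[
\cN(y,z)=-(\mathcal Ky)\cdot\nabla z,\qquad \cN(y)=\cN(y,y),\qquad \tN(y,z)=\cN(y,z)+\cN(z,y).
\]
For $k\in\ZZ^2\setminus\{0\}$ let $E_k$ be the span of $\cos(k\cdot\xi)$ and $\sin(k\cdot\xi)$. Fix a finite symmetric set $Z_0\subset\ZZ^2\setminus\{0\}$, let $E=\sum_{k\in Z_0}E_k$, and let $W$ be a standard Brownian motion in $E$. The following two conditions are assumed throughout.

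\medskip\noindent\textbf{(A1)} The map $f:\HH\times\KK\to\HH$ is Lipschitz, with constant $L_f>0$. The maps $\nu:\Pi\HH\to[\nu_0,\infty)$, $g:\Pi\HH\to\KK$ and $\sigma:\Pi\HH\to\mathcal L(E)$ are bounded and Lipschitz, $\nu_0>0$, and each $\sigma(p)$ is invertible.

\medskip\noindent\textbf{(A2)} The sets $Z_{n+1}=Z_n\cup\{l+j:\ l\in Z_n,\ j\in Z_0,\ l\nparallel j,\ |l|\ne|j|\}$ exhaust $\ZZ^2\setminus\{0\}$.

\medskip
By \cite[Section 4]{HM}, (A2) holds when $Z_0$ generates the group $\ZZ^2$ and contains two vectors of different lengths. An example is $Z_0=\{\pm(1,0),\pm(1,1)\}$. The coupled system has locally monotone coefficients. By \cite{LR} it has a unique solution for all initial data in $\HH\times\KK$, and the solutions form a Markov family.

The velocity of $\Pi X$ is $b(X,Y)$, where
\[
b(x,y)=\Pi\big(Ax+B(x)+f(x,y)\big).
\]
Integration by parts shows that $b$ is defined on $\HH\times\KK$ and is Lipschitz when $x$ stays in a bounded set. The lower bound involves the open set
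\[
\cO=\{x\in\HH:\ \text{for every unit vector }e\in\Pi\HH\text{ there is }y\in\KK\text{ with }\la e,b(x,y)\ra>0\}.
\]

\begin{remark}\label{ex}
The condition $x\in\cO$ says that some state of the fluid pushes $\Pi X$ in any given direction. It is an explicit counterpart of the completeness condition of \cite{Ki}. We have $\cO=\HH$ whenever $f(x,y)=f_0(x,y)+Ly$, where each $f_0(x,\cdot)$ is bounded, $L$ is linear, and $\Pi L$ is onto. In the Burgers case one may take for $Ly$ the transversal velocity along a segment, $(Ly)(\xi)=(\mathcal Ky)_2(\xi,0)$, $0<\xi<1$. This operator is bounded and has dense range, so it works for every $N$.
\end{remark}

For $p\in\Pi\HH$ the \emph{frozen equation} is
\begin{equation}\label{frozen}
dY_s=[\nu(p)\Delta Y_s+\cN(Y_s)+g(p)]\,ds+\sigma(p)\,dW_s .
\end{equation}
Let $\cP$ be the space of probability measures on $\KK$ with finite first moment, with the $1$-Wasserstein distance $\dd$. Let $BL$ be the set of bounded Lipschitz functions on $\KK$. For $V\in BL$ and $\mu\in\cP$ define, with $Y$ solving \eqref{frozen},
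\begin{equation}\label{LJ}
\Lambda(p,V)=\lim_{n\to\infty}\frac1n\log\EE\exp\int_0^nV(Y_s)\,ds,\qquad
J(p,\mu)=\sup_{V\in BL}\big[\mu(V)-\Lambda(p,V)\big].
\end{equation}
The limit exists and does not depend on $Y_0\in\KK$, by Proposition \ref{DV}.

Fix $T>0$. Let $\cM_M$ be the set of measures $\fm=\mu_t(dy)\,dt$ on $[0,T]\times\KK$ with $\mu_t\in\cP$ and $\int\|y\|^2d\fm\le M$. It is compact in the weak topology. Put $\cM=\bigcup_M\cM_M$ and $f(x,\mu)=\int f(x,y)\mu(dy)$. The \emph{skeleton equation}
\begin{equation}\label{skeleton}
\dot\varphi_t=A\varphi_t+B(\varphi_t)+f(\varphi_t,\mu_t),\qquad\varphi_0=x,
\end{equation}
has a unique solution $\varphi=\Gamma(x,\fm)$. The action of a path $\varphi\in C([0,T];\HH)$ is
\begin{equation}\label{action}
I_T(\varphi)=\inf\Big\{\int_0^TJ(\Pi\varphi_t,\mu_t)\,dt:\ \fm\in\cM,\ \varphi=\Gamma(\varphi_0,\fm)\Big\},\qquad\inf\emptyset=\infty .
\end{equation}

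\begin{theorem}\label{main}
Let $(X^\de,Y^\de)$ start from $(x^\de,y^\de)$, where $x^\de\to x$ in $\HH$ and $\sup_\de\de|y^\de|^2<\infty$.
\begin{enumerate}
\item[(a)] For compact $\cC\subset\HH$ and $a<\infty$, the set $\{\varphi:\varphi_0\in\cC,\ I_T(\varphi)\le a\}$ is compact in $C([0,T];\HH)$.
\item[(b)] For every closed $F\subset C([0,T];\HH)$,
\[
\limsup_{\de\to0}\de\log\PP(X^\de\in F)\le-\inf\{I_T(\varphi):\varphi\in F,\ \varphi_0=x\}.
\]
\item[(c)] If $x\in\VV$, then for every open $G\subset C([0,T];\HH)$,
\[
\liminf_{\de\to0}\de\log\PP(X^\de\in G)\ge-\inf\{I_T(\varphi):\varphi\in G,\ \varphi_0=x,\ \varphi([0,T])\subset\cO\}.
\]
\end{enumerate}
In particular, if $\cO=\HH$ and $x\in\VV$, then $X^\de$ satisfies the LDP in $C([0,T];\HH)$ with speed $1/\de$. The rate function is good; it equals $I_T$ on paths starting from $x$ and $+\infty$ elsewhere.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{main}.} Parts (a) and (b) are Proposition \ref{upper}, and (c) follows from Proposition \ref{lower}. The proofs apply equally along any sequence $\de_n\to0$. \qed

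\medskip
An \emph{averaged trajectory} is a solution of \eqref{skeleton} on $[0,\infty)$ in which, for a.e.\ $t$, the measure $\mu_t$ is invariant for \eqref{frozen} with $p=\Pi\varphi_t$. When the invariant measures are unique, this is a solution of the usual averaged equation. We do not need uniqueness.

\begin{theorem}\label{exit}
Consider the ODE case. Let $D$ be a bounded open set with $\bar D\subset\cO$ and $\partial D=\partial\bar D$, and let $x_*\in D$. Suppose that every averaged trajectory starting in $\bar D$ lies in $D$ for $t>0$ and converges to $x_*$. For $F\subset\partial D$ put
\[
U(F)=\inf\{I_T(\varphi):T>0,\ \varphi_0=x_*,\ \varphi_T\in F\},\qquad U=U(\partial D).
\]
Then $0<U<\infty$. For all initial data $(x,y)\in D\times\KK$, the exit time $\tau^\de=\inf\{t:X^\de_t\notin D\}$ satisfies
\[
\de\log\EE\tau^\de\to U,\qquad\de\log\tau^\de\to U\quad\text{in probability}.
\]
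Moreover, $\PP(X^\de_{\tau^\de}\in F)\to0$ for every closed $F\subset\partial D$ with $U(F)>U$.
\end{theorem}

\begin{remark}
Take $f(x,y)=f_0(x)+Ly$ with $L:\KK\to\RR^N$ onto, $g=0$, $\sigma(p)$ scalar, and any $\nu(p)$ as in (A1). The invariant measure of \eqref{frozen} is unique by \cite{HM}. It is therefore translation invariant and has mean zero. The averaged trajectories are thus the solutions of $\dot\varphi=f_0(\varphi)$, and the hypothesis of Theorem \ref{exit} is a condition on $f_0$ alone.
\end{remark}

\begin{remark}
The lower bound uses that $\Pi$ has finite rank and that the path stays in $\cO$. We do not know whether it holds without these restrictions. We do not treat an additional noise in the slow equation, nor the exit problem in the Burgers case.
\end{remark}

\section{The frozen equation and the skeleton equation}

\subsection{Basic estimates}
For a predictable process $\theta$ with values in $\Pi\HH$, consider
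\begin{equation}\label{driven}
dY_s=[\nu(\theta_s)\Delta Y_s+\cN(Y_s)+g(\theta_s)]\,ds+\sigma(\theta_s)\,dW_s .
\end{equation}
This equation is solved pathwise after subtracting $\int\sigma(\theta)\,dW$. It covers the frozen equation. It also covers the fast component in fast time, $Y_s=Y^\de_{\de s}$, for which $\theta_s=\Pi X^\de_{\de s}$. We write $\ell_n=n^{-1}\int_0^n\de_{Y_s}ds$ for the occupation measure. The next three lemmas are all that we use about the Navier--Stokes equations.

\begin{lemma}\label{energy}
There are $\alpha,c,C>0$, independent of $\theta$, such that for $Y_0=y$, $t\ge0$ and $l,n\ge1$,
\begin{align}
\EE\exp\Big(c\int_0^t\|Y_s\|^2ds\Big)&\le\exp(\alpha|y|^2+Ct),\label{E1}\\
\EE\exp(\alpha|Y_t|^2)&\le C\exp(\alpha e^{-\nu_0t}|y|^2),\label{E2}\\
\EE\exp\Big(c\sum_{k=0}^{n-1}|Y_{kl}|^2\Big)&\le\exp(\alpha|y|^2+Cn).\label{E3}
\end{align}
\end{lemma}

\begin{proof}
It\^o's formula gives $d|Y|^2\le(C-\frac32\nu_0\|Y\|^2)ds+dM$, where $M$ is a local martingale with $\alpha\,d\la M\ra\le\nu_0|Y|^2ds$ for small $\alpha$. The exponential supermartingale of $\alpha M$ yields \eqref{E1} for $c\le\alpha\nu_0$. The same argument applied to $e^{\nu_0(s-t)}|Y_s|^2$ yields \eqref{E2}. For $c\le\alpha(1-e^{-\nu_0})$, \eqref{E2} implies
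\[
\EE\big[\exp(c|Y_{kl}|^2+\alpha|Y_{(k+1)l}|^2)\,\big|\,\cF_{kl}\big]\le C\exp(\alpha|Y_{kl}|^2),
\]
and iteration gives \eqref{E3}.
\end{proof}

\begin{lemma}\label{freeze}
Let $Y$ and $Y^p$ solve \eqref{driven} and \eqref{frozen} with the same noise and the same $\cF_0$-measurable initial datum, of norm at most $R$. For fixed $n$ and $\eta>0$,
\[
\PP\Big(\sup_{s\le n}|\theta_s-p|\le r,\quad |Y_n-Y^p_n|+\int_0^n|Y_s-Y^p_s|\,ds>\eta\Big)\to0\qquad\text{as }r\to0,
\]
uniformly in $p$, $\theta$ and the initial datum.
\end{lemma}

\begin{proof}
Projecting $\theta$ onto the ball of radius $r$ around $p$ does not change $Y$ on the event considered. So assume $|\theta-p|\le r$. By It\^o's formula and \eqref{NSineq}, $z=Y-Y^p$ satisfies
\[
d|z|^2\le\big[C\|Y^p\|^2|z|^2+Cr^2(1+\|Y^p\|^2)\big]ds+d(\text{local martingale}).
\]
Hence $\EE\big[|z_t|^2\exp(-C\int_0^t\|Y^p\|^2ds)\big]\le C'r^2(1+t)$. We conclude by \eqref{E1}.
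\end{proof}

Let $\cW$ be the space of continuous paths $w:[0,1]\to E$ with $w(0)=0$, and let $\gamma$ be the Wiener measure on it. Let $\Phi_t(p,y,w)$, $t\le1$, be the solution of \eqref{frozen} with initial datum $y$ and $W$ replaced by $w$. The following lemma is proved in the Appendix.

\begin{lemma}\label{map}
\begin{enumerate}
\item[(i)] The map $(y,w)\mapsto\Phi(p,y,w)\in C([0,1];\KK)$ is $C^1$, and there is $C_0\ge1$ such that
\[
\sup_{t\le1}|\Phi_t(p,y',w)-\Phi_t(p,y,w)|\le|y'-y|\exp\Big(C_0\int_0^1\|\Phi_t(p,y,w)\|^2dt\Big).
\]
\item[(ii)] Let $p_n\to p$, $w_n\to w$, and $y_n\to y$ weakly. Then $\Phi(p_n,y_n,w_n)\to\Phi(p,y,w)$ in $L^2(0,1;\KK)$, and the values at time $1$ converge strongly in $\KK$.
\item[(iii)] For all $p,y$ and $\gamma$-a.e.\ $w$, the operator $D_w\Phi_1(p,y,w)$ maps the smooth paths onto a dense subspace of $\KK$.
\item[(iv)] For all $y_*\in\KK$ and $\eta,R>0$, the probability that the solution of \eqref{frozen} satisfies
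\begin{equation}\label{hold}
\int_0^1|Y_s-y_*|\,ds<\eta,\qquad|Y_1-y_*|<\eta
\end{equation}
is bounded below by a positive constant, uniformly for $|p|\le R$ and $|Y_0|\le R$.
\end{enumerate}
\end{lemma}

A unit time interval on which \eqref{hold} holds with $y_*=0$ and $\eta=1$ will be called a \emph{rest step}.

\subsection{A comparison inequality}
In this subsection and the next, $p$ is fixed and $\PP_y$ is the law of the solution of \eqref{frozen} starting from $y$.

\begin{proposition}\label{harnack}
Let $R\ge1$ and $\eta,M>0$. There is $n_0$ such that for all $n\ge n_0$, $|y|,|y'|\le R$, $\mu\in\cP$ and $r>0$,
\[
\PP_y\big(\dd(\ell_n,\mu)<r\big)\le e^{\eta n}\,\PP_{y'}\big(\dd(\ell_n,\mu)<r+\eta,\ |Y_n|<1\big)+e^{-Mn}.
\]
\end{proposition}

\begin{proof}
We drop $p$ from the notation. Put $y_k=Y_k$, $w_k=W_{k+\cdot}-W_k\in\cW$ and $a_k=C_0\int_k^{k+1}\|Y_s\|^2ds$. Then $y_{k+1}=\Phi_1(y_k,w_k)$.

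\textbf{Step 1 (Constants).} By \eqref{E1} and \eqref{E3}, there is $M_1$ such that the inequality
\begin{equation}\label{budget}
\sum_{k<n}(|y_k|^2+a_k)\le M_1n
\end{equation}
fails with $\PP_y$-probability at most $e^{-(M+1)n}$. Let $c_1\in(0,1)$ bound from below the probability of a rest step from the ball of radius $R$. With $\mathfrak h(u)=-u\log u-(1-u)\log(1-u)$, choose $\kappa\in(0,1/20)$ so small that
\begin{equation}\label{kappa}
\sqrt{10\kappa M_1}+11\kappa<\eta,\qquad\mathfrak h(4\kappa)+\kappa+10\kappa\log(1/c_1)<\eta .
\end{equation}
Put $\beta=M_1/\kappa$. Choose $q>0$ with $2q^\kappa\le e^{-M-1}$, and a compact set $\cW_0\subset\cW$ with $\gamma(\cW_0)>1-q$. The set $\cC=\Phi_1(\{|v|^2\le\beta\}\times\cW_0)$ is compact by Lemma \ref{map}(ii).

\textbf{Step 2 (Contraction by a shift of the noise).} We construct $\rho\in(0,\kappa)$, a Borel set $\cG\subset\cC\times\cW$ whose sections satisfy $\gamma(\cG_v)>1-q$ for all $v\in\cC$, and a Borel map $h:\cG\to\mathcal L(\KK,\cW)$ with finitely many values. For $(v,w)\in\cG$, $|z|\le\rho$ and $w'=w+h(v,w)z$, they will satisfy
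\begin{equation}\label{contr}
|\Phi_1(v+z,w')-\Phi_1(v,w)|\le e^{-\beta}|z|,\qquad\sup_{t\le1}|\Phi_t(v+z,w')-\Phi_t(v,w)|\le\kappa ,
\end{equation}
and, for every Borel function $F\ge0$,
\begin{equation}\label{CM}
\int_{\cG_v}F\big(w+h(v,w)z\big)\,\gamma(dw)\le e^\kappa\int_\cW F\,d\gamma .
\end{equation}

The operator $D_y\Phi_1$ is compact, being the derivative of a compact map. Fix $v\in\cC$. By Lemma \ref{map}(iii), for a.e.\ $w$ there is a finite-rank operator $h$, with values in the smooth paths, such that
\begin{equation}\label{lin}
\|D_y\Phi_1+D_w\Phi_1\,h\|_{\mathcal L(\KK)}<e^{-\beta}
\end{equation}
at $(v,w)$. For fixed $h$ this is an open condition. By separability and the inner regularity of $\gamma$, there are finitely many disjoint compact sets $\cW_{v,i}$, of total measure greater than $1-q$, and operators $h_{v,i}$ for which \eqref{lin} holds on $\{v\}\times\cW_{v,i}$. It then holds within some distance $2\rho_v>0$ of these sets.

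Partition $\cC$ into finitely many Borel cells, each contained in a ball $B(v,\rho_v)$. Let $\cG$ be the union of the products of each cell with the corresponding sets $\cW_{v,i}$, and put $h=h_{v,i}$ on such a product. For small $\rho$, the mean value theorem and continuity near a compact set give \eqref{contr}.

The sets $\cW_{v,i}$ are at positive distance from each other, so their translates by $h_{v,i}z$ are disjoint when $\rho$ is small. The Cameron--Martin density of a smooth shift $u$ is $\exp(\int\dot u\,dw-\frac12\int|\dot u|^2)$. For $u=h_{v,i}z$, integration by parts shows that it is at most $e^{C|z|}$ on these bounded translates. Summing over $i$ gives \eqref{CM} for small $\rho$.

\textbf{Step 3 (Choice of a starting time).} Call $k\in\{0,\dots,n-1\}$ \emph{good} if $k\ge1$ and $(y_k,w_k)\in\cG$, and \emph{bad} otherwise. If $k\ge1$ is bad, one of the following occurs:
\[
|y_{k-1}|^2>\beta;\qquad w_{k-1}\notin\cW_0;\qquad y_k\in\cC\text{ and }w_k\notin\cG_{y_k}.
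\]
Under \eqref{budget}, the first occurs at most $\kappa n$ times. Each of the other two has conditional probability at most $q$ given the past. It therefore occurs more than $\kappa n$ times with probability at most $2^nq^{\kappa n}\le e^{-(M+1)n}$. Thus, for large $n$ and outside an event of probability $e^{-Mn}$, \eqref{budget} holds and there are at most $4\kappa n$ bad indices. We work under these two conditions.

Let $s_0=0$, and let $s_{k+1}-s_k$ equal $-\beta$ for good $k$ and $a_k$ for bad $k$. As in the proof of Pliss' lemma, let $m$ be the last index in $\{0,\dots,n\}$ at which $s$ is maximal. Since $s_m\ge0$, at most $M_1n/\beta=\kappa n$ good indices precede $m$, so $m\le5\kappa n$. Since $s_{m+1}<s_m$, the index $m$ is good. Let $m'$ be the last good index; then $n-m'\le5\kappa n$ for large $n$. We have obtained
\begin{equation}\label{pliss}
1\le m\le m'<n,\qquad y_m,y_{m'}\in\cC,\qquad s_k\le s_m\quad(m\le k\le m').
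\end{equation}
Put $\tilde\ell=n^{-1}\big(\int_m^{m'}\de_{Y_s}ds+(n-m'+m)\de_0\big)$. By \eqref{budget} and the Cauchy--Schwarz inequality, $\dd(\ell_n,\tilde\ell)\le\sqrt{10\kappa M_1}$.

The \emph{pattern} $\pi$ consists of $m$, $m'$ and the set of bad indices. There are at most $n^2e^{n\mathfrak h(4\kappa)}$ patterns. For a pattern $\pi$ and $v\in\cC$, start the equation from $v$ at time $m$. Let $\Omega_{\pi,v}$ be the event that the indices in $[m,m')$ are good or bad as $\pi$ prescribes, that \eqref{pliss} holds, and that $\dd(\tilde\ell,\mu)<r+\sqrt{10\kappa M_1}$. By the Markov property,
\begin{equation}\label{union}
\PP_y\big(\dd(\ell_n,\mu)<r\big)\le e^{-Mn}+n^2e^{n\mathfrak h(4\kappa)}\sup_{\pi,v}\PP(\Omega_{\pi,v}).
\end{equation}

\textbf{Step 4 (Shadowing).} Fix $\pi$, $v$, and $v'$ with $|v'-v|<\rho$. Define $y'_m=v'$ and $y'_{k+1}=\Phi_1(y'_k,w'_k)$, where
\[
w'_k=w_k+h(y_k,w_k)(y'_k-y_k)
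\]
if $\pi$ declares $k$ good, $(y_k,w_k)\in\cG$ and $|y'_k-y_k|\le\rho$. In all other cases put $w'_k=w_k$.

On $\Omega_{\pi,v}$, induction based on \eqref{contr}, Lemma \ref{map}(i) and \eqref{pliss} gives
\[
|y'_k-y_k|\le\rho\,e^{s_k-s_m}\le\rho\qquad(m\le k\le m').
\]
The same estimates show that the two continuous-time trajectories stay within distance $\kappa$ on $[m,m']$. So on $\Omega_{\pi,v}$ the primed trajectory satisfies
\begin{equation}\label{shadow}
\dd(\tilde\ell,\mu)<r+\sqrt{10\kappa M_1}+\kappa,\qquad\operatorname{dist}(Y_{m'},\cC)\le1 .
\end{equation}

Let $H_j$ be the event that $(y_k,w_k)\in\cG$ and $|y'_k-y_k|\le\rho$ for all $k\in[m,j)$ that $\pi$ declares good. The points $y_j$ and $y'_j$ are determined by $w_m,\dots,w_{j-1}$. Hence \eqref{CM} gives, for $F\ge0$,
\[
\EE\big[1_{H_{j+1}}F(w'_m,\dots,w'_j)\big]\le e^\kappa\,\EE\Big[1_{H_j}\int F(w'_m,\dots,w'_{j-1},w)\,\gamma(dw)\Big];
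\]
for a bad index $j$ this is trivial. We iterate and use $\Omega_{\pi,v}\subset H_{m'}$. It follows that the solution of \eqref{frozen} started from $v'$ at time $m$, with the unshifted noise, satisfies \eqref{shadow} with probability at least $e^{-\kappa n}\PP(\Omega_{\pi,v})$.

\textbf{Step 5 (Conclusion).} Starting from $y'$, require in this order:
\begin{itemize}
\item $m-1$ rest steps;
\item one step into $B(v,\rho)$ during which $\int|Y|\,ds\le C$;
\item the event \eqref{shadow} on $[m,m']$;
\item $n-m'$ rest steps.
\end{itemize}
Apply Lemma \ref{map}(iv) to the points of a finite $\rho/2$-net of $\cC$, and to rest steps starting within distance $1$ of $\cC$. This shows that the whole sequence has probability at least $c_2c_1^{10\kappa n}e^{-\kappa n}\PP(\Omega_{\pi,v})$, with $c_2>0$ independent of $n,\pi,v,\mu,r$. On this event $|Y_n|<1$ and $\dd(\ell_n,\tilde\ell)\le10\kappa+C/n$. The proposition now follows from \eqref{kappa} and \eqref{union}.
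\end{proof}

\subsection{Large deviations for the frozen equation}
For $g=0$ and the weak topology, an LDP as in part (a) below is the main result of \cite{NPX}. We need it in the sharper form (b).

\begin{proposition}\label{DV}
\begin{enumerate}
\item[(a)] The limit in \eqref{LJ} exists uniformly for $Y_0$ in bounded sets and does not depend on $Y_0$. The measures $\ell_n$ satisfy the LDP in $(\cP,\dd)$ with good convex rate function $J(p,\cdot)$, and
\begin{equation}\label{coercive}
J(p,\mu)\ge c\int\|y\|^2\mu(dy)-C,
\end{equation}
with $c,C>0$ independent of $p$.
\item[(b)] If $J(p,\mu)<\infty$, $\eta>0$ and $R\ge1$, then for all large $n$,
\begin{equation}\label{block}
\inf_{|y|\le R}\PP_y\big(\dd(\ell_n,\mu)<\eta,\ |Y_n|<1\big)\ge e^{-n(J(p,\mu)+\eta)} .
\end{equation}
\item[(c)] If $J(p,\mu)=0$, then $\mu$ is invariant for \eqref{frozen}.
\end{enumerate}
\end{proposition}

\begin{proof}
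We use the classical subadditivity scheme, as in \cite[Chapter 6]{DZ}. Define the lower semicontinuous function
\[
J_0(\mu)=-\lim_{r\to0}\limsup_{n\to\infty}n^{-1}\log\PP_0(\dd(\ell_n,\mu)<r).
\]
Let $J_0(\mu)<\infty$. By Proposition \ref{harnack} with $y=0$ and large $M$, there is $n_1$ such that
\[
\inf_{|y|\le R}\PP_y\big(\dd(\ell_{n_1},\mu)<\eta/2,\ |Y_{n_1}|<1\big)\ge e^{-n_1(J_0(\mu)+\eta/2)}.
\]
Concatenate $\lfloor n/n_1\rfloor$ such blocks and fewer than $n_1$ rest steps. Since $\dd$ is convex, this gives \eqref{block} with $J_0$ in place of $J$. Concatenating two blocks of equal length, for $\mu$ and for $\mu'$, shows that $J_0$ is midpoint convex, and hence convex.

Let $(y_n)$ be a bounded sequence. Under $\PP_{y_n}$ we have just proved the local lower bound with rate $J_0$. The local upper bound follows from Proposition \ref{harnack} with $y'=0$. The sets $\{\mu:\int\|y\|^2d\mu\le M\}$ are compact in $\cP$, so \eqref{E1} gives exponential tightness, and also \eqref{coercive} for $J_0$. Thus the LDP holds with the good rate function $J_0$.

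By Varadhan's lemma, the limit in \eqref{LJ} exists along every bounded sequence of initial data and equals $\sup_\mu[\mu(V)-J_0(\mu)]$. Extend $J_0$ by $+\infty$ to all finite signed measures. It is convex, and its level sets are compact for the weak topology induced by $BL$. The Fenchel--Moreau theorem gives $J_0=J(p,\cdot)$. This proves (a) and (b).

For (c), let $P_t$ be the transition semigroup. Take $\psi\in C_b(\KK)$, $t>0$ and $V=\psi-P_t\psi\in C_b(\KK)$. Up to a bounded term, $\int_0^nV(Y_s)\,ds$ equals $\int_0^n[\psi(Y_{s+t})-P_t\psi(Y_s)]\,ds$. Along each progression $s_0+t\mathbb N$, the last integrand is a bounded martingale difference sequence. The inequalities of Jensen and Azuma--Hoeffding, together with Varadhan's lemma, give $\lambda\mu(V)-J(p,\mu)\le C\lambda^2$ for all real $\lambda$. If $J(p,\mu)=0$, then $\mu(V)=0$.
\end{proof}

The next lemma extends the upper estimate to a parameter that fluctuates near $p$ for an arbitrarily long time.

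\begin{lemma}\label{robust}
Let $p\in\Pi\HH$, $V\in BL$ and $\eta>0$. There are $r,C>0$ such that for every solution of \eqref{driven} and all $0\le t_1\le t_2$,
\begin{equation}\label{rob}
\EE\Big[1_{\{|\theta-p|\le r\text{ on }[t_1,t_2]\}}\exp\int_{t_1}^{t_2}\big(V(Y_s)-\Lambda(p,V)-\eta-\eta|Y_s|^2\big)ds\ \Big|\ \cF_{t_1}\Big]\le C .
\end{equation}
Moreover, $\Lambda(\cdot,V)$ is upper semicontinuous. Hence $J$ is lower semicontinuous on $\Pi\HH\times\cP$.
\end{lemma}

\begin{proof}
As before, we may assume that $|\theta-p|\le r$ after time $t_1$. Put $\bar V=V-\Lambda(p,V)-\eta$ and $R^2=2\|V\|_\infty/\eta$. By Proposition \ref{DV}(a), there is $n$ such that $\EE_y\exp\int_0^n\bar V(Y_s)\,ds\le\frac12$ for the frozen equation and all $|y|\le R$. By Lemma \ref{freeze}, we can choose $r$ so that
\[
\EE\Big[\exp\int_\tau^{\tau+n}\bar V(Y_s)\,ds\ \Big|\ \cF_\tau\Big]\le1\quad\text{on }\{\tau<\infty,\ |Y_\tau|\le R\}
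\]
for every stopping time $\tau\ge t_1$.

Let $\tau_0$ be the first time $s\ge t_1$ with $|Y_s|\le R$, and let $\tau_{j+1}$ be the first such time $s\ge\tau_j+n$. The product of $\exp\int_{\tau_j}^{\tau_j+n}\bar V(Y_s)\,ds$ over all $j$ with $\tau_j+n\le t_2$ has conditional expectation at most $1$. On the rest of $[t_1,t_2]$ we have $|Y|>R$, except on one interval of length at most $n$. The integrand in \eqref{rob} is negative when $|Y|>R$. This proves \eqref{rob} with $C=e^{2n\|V\|_\infty}$.

Now take $\theta\equiv p'$ with $|p'-p|\le r$, and $Y_0=0$. By \eqref{E1}, there is $M$, depending only on $\|V\|_\infty$, such that $\PP(\int_0^t|Y|^2ds>Mt)\le e^{-2t\|V\|_\infty}$. Together with \eqref{rob}, this gives $\Lambda(p',V)\le\Lambda(p,V)+\eta(1+M)$.
\end{proof}

\subsection{The skeleton equation}

\begin{lemma}\label{cont}
The map $\Gamma:\HH\times\cM_M\to C([0,T];\HH)$ is continuous.
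\end{lemma}

\begin{proof}
Let $(x_n,\fm_n)\to(x,\fm)$, $\varphi=\Gamma(x,\fm)$ and $z_n=\Gamma(x_n,\fm_n)-\varphi$. By Lemma \ref{burgers} and the Aubin--Lions lemma, $(z_n)$ is precompact in $L^2(0,T;\HH)$. The functions $u_n(t)=f(\varphi_t,\mu^n_t)-f(\varphi_t,\mu_t)$ are bounded in this space. They converge weakly to $0$, since $f$ is continuous with linear growth and the second moments are bounded. Hence $\int_0^t\la u_n,z_n\ra\,ds\to0$ uniformly in $t$. By \eqref{mono},
\[
|z_n(t)|^2\le|x_n-x|^2+C\int_0^t(1+\|\varphi\|^2)|z_n|^2ds+2\int_0^t\la u_n,z_n\ra\,ds,
\]
and Gronwall's lemma completes the proof.
\end{proof}

\section{Large deviation bounds for the slow process}

Let $\fm^\de=\de_{Y^\de_t}(dy)\,dt$, so that $X^\de=\Gamma(x^\de,\fm^\de)$. Put
\[
\cJ(x,\fm)=\int_0^TJ\big(\Pi\Gamma(x,\fm)_t,\mu_t\big)\,dt .
\]

\subsection{The upper bound}

\begin{proposition}\label{upper}
Parts (a) and (b) of Theorem \ref{main} hold. The infimum in \eqref{action} is attained when it is finite.
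\end{proposition}

\begin{proof}
\textbf{Step 1 (A local estimate).} Let $(x,\fm)\in\HH\times\cM_M$ and $a<\cJ(x,\fm)$. We find a neighbourhood $\cU$ of $(x,\fm)$ in $\HH\times\cM_M$ such that
\begin{equation}\label{local}
\cJ\ge a\ \text{ on }\cU,\qquad\PP\big((x^\de,\fm^\de)\in\cU\big)\le Ce^{-a/\de}.
\end{equation}
Let $p_t=\Pi\Gamma(x,\fm)_t$ and $j(t)=J(p_t,\mu_t)\wedge k$. Choose $k$ large and $\eta>0$ small, so that $\int_0^Tj\,dt>a+\eta(3T+M)$.

Almost every $s$ is a Lebesgue point of $j$ and of $t\mapsto\mu_t\in(\cP,\dd)$. For such $s$, choose $V_s\in BL$ with $\mu_s(V_s)-\Lambda(p_s,V_s)>j(s)-\eta$. Let $r_s$ be the radius given by Lemma \ref{robust} for $(p_s,V_s,\eta)$. Decrease it so that $\Lambda(p,V_s)\le\Lambda(p_s,V_s)+\eta$ for $|p-p_s|\le r_s$. For all small $h$, we have $|p_t-p_s|<r_s$ on $[s,s+h]$ and
\[
\int_s^{s+h}[\mu_t(V_s)-\Lambda(p_s,V_s)]\,dt>\int_s^{s+h}(j-2\eta)\,dt .
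\]
By Vitali's covering theorem, finitely many disjoint such intervals $[s_i,s_i+h_i]$ cover $[0,T]$ up to a set of arbitrarily small measure. We can therefore arrange that the continuous functional
\[
\Theta(\fm')=\sum_i\int_{s_i}^{s_i+h_i}[\mu'_t(V_{s_i})-\Lambda(p_{s_i},V_{s_i})]\,dt
\]
satisfies $\Theta(\fm)>a+\eta(T+M)$.

Let $\cU$ be the set of $(x',\fm')$ such that $\Theta(\fm')>a+\eta(T+M)$ and, for each $i$, $|\Pi\Gamma(x',\fm')-p_{s_i}|<r_{s_i}$ on $[s_i,s_i+h_i]$. It is open by Lemma \ref{cont}. On $\cU$ we have $\cJ\ge\Theta-\eta T\ge a$. The second inequality in \eqref{local} follows from Chebyshev's inequality and \eqref{rob}, applied successively on the fast time intervals $[s_i/\de,(s_i+h_i)/\de]$.

\textbf{Step 2 (Conclusion).} By \eqref{local}, $\cJ$ is lower semicontinuous on each $\HH\times\cM_M$. By \eqref{coercive}, the set $\{(x,\fm):x\in\cC,\ \cJ\le a\}$ lies in some $\cC\times\cM_M$, so it is compact. Together with Lemma \ref{cont}, this gives (a) and the attainment of the infimum.

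Let $F$ be closed and let $a$ be less than the infimum in (b). By \eqref{E1} and the bound on $\de|y^\de|^2$, there is $M$ with $\PP(\fm^\de\notin\cM_M)\le e^{-a/\de}$. Every point of $\{x\}\times\cM_M$ has either a neighbourhood on which $\Gamma\notin F$, or a neighbourhood satisfying \eqref{local}. Finitely many of these cover $\{x^\de\}\times\cM_M$ for all small $\de$. Hence $\PP(X^\de\in F)\le Ce^{-a/\de}$.
\end{proof}

\subsection{Two kinds of blocks}
In the next lemma, $Y_s=Y^\de_{\de s}$ is the fast component of the coupled system in fast time.

\begin{lemma}\label{blocks}
Let $R\ge1$ and $\eta\in(0,1)$, and let the coupled system start from $(x,y)$ with $|x|,|y|\le R$. The following statements hold for small $\de$, uniformly in $(x,y)$.
\begin{enumerate}
\item[(a)] Let $J(p,\mu)<\infty$. There are $n,r,M$, independent of $\de$, such that if $|\Pi x-p|\le r$, then with probability at least $e^{-n(J(p,\mu)+\eta)}$,
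\begin{equation}\label{follow}
\dd(\ell_n,\mu)<\eta,\qquad\int_0^n|Y_s|^2ds\le M,\qquad|Y_n|<2 .
\end{equation}
\item[(b)] For each $y_*\in\KK$, the probability of \eqref{hold} is bounded below by a positive constant independent of $\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ such that $e^{n\eta/2}\ge3$ and \eqref{block} holds with $\eta/2$. By \eqref{E1}, choose $M$ such that $\int_0^n|Y|^2ds>M$ has probability at most $e^{-n(J(p,\mu)+\eta)}$. Outside that event, $X^\de$ is bounded on $[0,n\de]$ by Lemma \ref{burgers}, and so $|\Pi X^\de_t-\Pi x|\le C\de$ there. Lemma \ref{freeze} now gives (a) for small $r$ and $\de$. The same argument, with $p=\Pi x$ and Lemma \ref{map}(iv), gives (b).
\end{proof}

Let $\cC\subset\cO$ be compact. By compactness, there are a finite set $\mathcal Y\subset\KK$ and numbers $c_*>0$, $\rho_0\in(0,1)$ with the following property. For every $\psi\in\cC$ and every unit vector $e\in\Pi\HH$, some $y_*\in\mathcal Y$ satisfies
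\begin{equation}\label{complete}
\la e,b(x',y_*)\ra\ge2c_*\qquad\text{whenever }|x'-\psi|\le\rho_0 .
\end{equation}
We put $\eta_*=\min(1/2,c_*/L_f)$.

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $x\in\VV$, and let $(x^\de,y^\de)$ be as in Theorem \ref{main}. Let $\varphi=\Gamma(x,\fm)$ take values in $\cO$, with $\cJ(x,\fm)<\infty$. Then for every $\rho>0$,
\[
\liminf_{\de\to0}\de\log\PP\Big(\sup_{t\le T}|X^\de_t-\varphi_t|<\rho\Big)\ge-\cJ(x,\fm).
\]
\end{proposition}

\begin{proof}
Write $X=X^\de$, $u(t)=f(\varphi_t,\mu_t)$ and $j(t)=J(\Pi\varphi_t,\mu_t)$. By Lemma \ref{burgers}, $\varphi$ is bounded in $\VV$, and $\dot\varphi,A\varphi\in L^2(0,T;\HH)$. Take $\mathcal Y,c_*,\rho_0,\eta_*$ for $\cC=\varphi([0,T])$. By \eqref{E2}, $\EE|Y^\de_t|^2\le e^{-\nu_0t/\de}|y^\de|^2+C_1$. Fix
\[
R\ge2+\sup_t|\varphi_t|+\max_{y\in\mathcal Y}|y|+2\sqrt{C_1+1},
\]
and let $C_2$ be such that $|b(x',y)|\le C_2(1+|y|)$ for $|x'|\le R$.

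Let $\eta>0$ be small. Constants $C$ below do not depend on $\eta$ or $\de$. The symbol $o(1)$ denotes deterministic quantities that vanish as $\de\to0$ with $\eta$ fixed.

\textbf{Step 1 (Choice of intervals).} Almost every $s\in(0,T)$ is a Lebesgue point of $u$, $j$ and $|A\varphi|$. For such $s$, let $n(s),r(s),M(s)$ be given by Lemma \ref{blocks}(a) for $(\Pi\varphi_s,\mu_s)$. There are arbitrarily small $h>0$ such that
\begin{gather}
\sup_{t\in[s,s+h]}|\varphi_t-\varphi_s|\le\eta,\qquad\int_s^{s+h}|u(t)-u(s)|\,dt\le\eta h,\qquad hj(s)\le\int_s^{s+h}(j+\eta)\,dt,\label{V1}\\
h(1+|A\varphi_{s+h}|)\le\int_s^{s+h}(2+|A\varphi_t|)\,dt,\label{V2}\\
C_2h\Big(2+\int|y|\,d\mu_s\Big)\le r(s)/2 .\label{V3}
\end{gather}
By Vitali's theorem, choose finitely many disjoint such intervals $[s_i,s'_i]$, $1\le i\le k$, in increasing order, such that the integral of $1+|\dot\varphi|$ over their complement is at most $\eta$. Put $s'_0=0$, $h_i=s'_i-s_i$, $n_i=n(s_i)$, and
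\[
g_i=|\varphi_{s_i}-\varphi_{s'_{i-1}}|,\qquad a_i=\int_{s_i}^{s'_i}(2+|A\varphi_t|)\,dt .
\]
Then $\sum g_i\le\eta$, $\sum a_i\le C$ and $h_i\le a_i$.

\textbf{Step 2 (The schedule).} We divide time into consecutive blocks, each chosen according to the past, and say when a block \emph{succeeds}. At each time $t$ there is a reference point $\psi_t$ on the path $\varphi$, and we put $z_t=X_t-\psi_t$.

The \emph{initial block} has length $\de\lceil\de^{-1/2}\rceil$ and reference point $x$. It succeeds if $\int|Y^\de_t|\,dt\le\de^{1/4}$ over the block and $|Y^\de|\le R$ at its end. The expectation of this integral is $O(\de^{1/2})$. Hence the block succeeds with probability at least $1/2$ for small $\de$.

A \emph{steering block} has length $\de$ and a constant reference point $\psi$. Let $e$ be the direction of $\Pi\psi-\Pi X$ at its start, or any unit vector if this difference vanishes. Choose $y_*$ by \eqref{complete}. The block succeeds if \eqref{hold} holds on it, in fast time, with $\eta_*$ in place of $\eta$. A \emph{pause at $\psi$} is a succession of steering blocks, continued until $|\Pi X-\Pi\psi|\le C_3\de$ at the end of a block. The constant $C_3$ is fixed in Step 3.

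The \emph{$i$-th run} consists of $\lfloor h_i/(n_i\de)\rfloor$ blocks of length $n_i\de$. Such a block succeeds if \eqref{follow} holds on it with $\mu=\mu_{s_i}$. At time $t$ after the start of the run, the reference point is $\varphi_{s_i+t}$.

After the initial block we perform, for $i=1,\dots,k$,
\[
\text{a pause at }\varphi_{s_i},\qquad\text{the $i$-th run},\qquad\text{a pause at }\varphi_{s'_i}.
\]
If time $T$ has not been reached by then, we add steering blocks with reference point $\varphi_{s'_k}$ until it is.

In Steps 3--5 we consider any initial sequence of successful blocks, and argue up to the first time at which $|z|\ge\rho_0$.

\textbf{Step 3 (Pauses).} Over a successful steering block, $\int|Y^\de_t|\,dt\le C\de$. By \eqref{complete}, the increment $\zeta$ of $\Pi X$ satisfies $\la e,\zeta\ra\ge c_*\de$ and $|\zeta|\le C\de$. So the distance $d=|\Pi X-\Pi\psi|$ changes to a value $d'$ with $d'^2\le d^2-2c_*\de d+C^2\de^2$. It decreases by at least $c_*\de/2$ if $d\ge C^2\de/c_*$, and it never increases by more than $C\de$. With $C_3=C+C^2/c_*$ we obtain
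\begin{equation}\label{duration}
\text{length of a pause}\le C\,|\Pi z\text{ at its start}|+\de .
\end{equation}

For a constant reference point $\psi$, inequality \eqref{mono} gives
\[
\tfrac{d}{dt}|z|^2\le\la Az,z\ra+C|z|^2+2\la A\psi+B(\psi)+f(X,Y^\de),z\ra .
\]
Since $\la Az,z\ra+2\la A\psi,z\ra\le-\la A\psi,\psi\ra\le C$, we have the two bounds
\begin{equation}\label{pause}
\tfrac{d}{dt}|z|^2\le C(1+|Y^\de|),\qquad\tfrac{d}{dt}|z|\le C(1+|A\psi|+|Y^\de|).
\end{equation}

The first bound shows that $|z|=o(1)$ during the initial block. Let $D_i=|X-\varphi_{s'_{i-1}}|$ at the start of the pause at $\varphi_{s_i}$. Then $D_1=o(1)$. At that moment $\Pi X$ is within $o(1)$ of $\Pi\varphi_{s'_{i-1}}$. By \eqref{duration} the pause lasts at most $Cg_i+o(1)$, and throughout it
\begin{equation}\label{first}
|z|^2\le D_i^2+Cg_i+o(1).
\end{equation}

\textbf{Step 4 (Runs).} Measure time from the start of the $i$-th run, where $|\Pi z|=o(1)$. By \eqref{follow} and \eqref{V3}, for small $\de$,
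\begin{equation}\label{radius}
|\Pi X-\Pi\varphi_{s_i}|\le r(s_i)\quad\text{at the start of each block of the run.}
\end{equation}
We have
\begin{equation}\label{zeq}
\dot z=Az+B(X)-B(\psi)+\chi+\omega,\qquad\chi_t=f(\varphi_{s_i},Y^\de_t)-u(s_i),
\end{equation}
where $|\omega_t|\le L_f(|z_t|+\eta)+|u(s_i+t)-u(s_i)|$.

By \eqref{follow}, the average of $\chi$ over each block has norm at most $L_f\eta$. Also, $Y^\de$ and $\chi$ are bounded in $L^2$ in time, uniformly in $\de$. By Lemma \ref{burgers}, $z$ is then bounded in $L^2(\VV)\cap H^1(\VV^{-1})$, uniformly in $\de$. If $\bar z$ denotes its blockwise average, then
\[
\|z-\bar z\|_{L^2(\HH)}^2\le2n_i\de\,\|z\|_{L^2(\VV)}\|\dot z\|_{L^2(\VV^{-1})}=o(1).
\]
An incomplete block contributes $o(1)$ to $\int|\chi|\,dt$. Since $|z|\le1$, we conclude that
\[
\Big|\int_0^t\la\chi,z\ra\,ds\Big|+\Big|\int_0^t\chi\,ds\Big|\le C\eta h_i+o(1).
\]

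Let $Z_i$ be the supremum of $|z|$ over the run. By \eqref{mono}, \eqref{V1}, \eqref{first} and Gronwall's lemma,
\begin{equation}\label{second}
Z_i^2\le e^{Ch_i}\big(D_i^2+Cg_i+C\eta h_i\big)+o(1).
\end{equation}
Applying $\Pi$ to \eqref{zeq}, we find that at the end of the run
\begin{equation}\label{mismatch}
|\Pi z|\le Ch_i(Z_i+\eta)+o(1).
\end{equation}

\textbf{Step 5 (Accumulation of errors).} At the end of the run, the reference point moves by $o(1)$ to $\varphi_{s'_i}$. By \eqref{duration} and \eqref{mismatch}, the pause there lasts at most $Ch_i(Z_i+\eta)+o(1)$. By \eqref{V2} and the second bound in \eqref{pause}, throughout this pause
\[
|z|\le Z_i+Ca_i(Z_i+\eta)+o(1).
\]
Combining this with \eqref{second} gives
\[
D_{i+1}^2\le e^{Ca_i}\big(D_i^2+Cg_i+C\eta a_i\big)+o(1).
\]
Since $\sum a_i\le C$ and $\sum g_i\le\eta$, it follows that $D_i^2\le C\eta+o(1)$ for all $i$. The final steering blocks last at most $\eta+o(1)$, and the first bound in \eqref{pause} applies to them. Therefore, throughout the schedule,
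\[
|z|\le C\sqrt\eta+o(1).
\]
The jumps of the reference point are at most $\eta+o(1)$. Hence the level $\rho_0$ is never reached when $\eta$, and then $\de$, are small.

All steering blocks together last at most $C\sqrt\eta+o(1)$, and the gaps between the intervals have total length at most $\eta$. So the reference point at time $t\le T$ is $\varphi_s$ for some $s$ with $|s-t|\le C\sqrt\eta+o(1)$. By the uniform continuity of $\varphi$, the success of all blocks implies $\sup_{t\le T}|X_t-\varphi_t|<\rho$ for small $\eta$ and $\de$.

\textbf{Step 6 (The probability of success).} As long as all blocks have succeeded, $|X|\le R$ and $|Y^\de|\le R$ at the start of the next one, and \eqref{radius} holds during runs. By the Markov property and Lemma \ref{blocks}, the next block succeeds with conditional probability at least $e^{-\text{cost}}$. Here the cost is $\log2$ for the initial block, $C$ for a steering block, and $n_i(j(s_i)+\eta)$ for a block of the $i$-th run.

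The indicator that all blocks so far have succeeded, multiplied by the exponential of their total cost, is thus a submartingale starting from $1$. The number of blocks is bounded for fixed $\de$. On the event that all succeed, the total cost is at most
\[
\de^{-1}\Big(\sum_ih_i(j(s_i)+\eta)+C\sqrt\eta+o(1)\Big)\le\de^{-1}\big(\cJ(x,\fm)+C\sqrt\eta+o(1)\big),
\]
by \eqref{V1}. So this event has probability at least $\exp\big(-\de^{-1}(\cJ(x,\fm)+C\sqrt\eta+o(1))\big)$. It remains to let $\de\to0$ and then $\eta\to0$.
\end{proof}

\section{The exit problem}

We prove Theorem \ref{exit} along the lines of Freidlin and Wentzell \cite{FW}. The additional point is that the energy of the fluid reaches order $1/\de$ over exponentially long times. Theorem \ref{main} allows such initial data. Since it holds along arbitrary sequences, its bounds are uniform for $x$ in a compact set and $\de|y|^2\le M$.

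\textbf{Step 1 (Short segments are cheap).} Take $\mathcal Y,c_*,\rho_0,\eta_*$ for $\cC=\bar D$, and let $x$ be within $\rho_0$ of $\bar D$. Iterating Lemma \ref{map}(iv) shows that, for the equation frozen at $x$ and each $y_*\in\mathcal Y$,
\[
\PP_0\big(\dd(\ell_n,\de_{y_*})\le\eta_*\big)\ge e^{-Cn}.
\]
By Proposition \ref{DV}(a), there is $\mu_{y_*}$ with $\dd(\mu_{y_*},\de_{y_*})\le\eta_*$ and $J(x,\mu_{y_*})\le C$. By \eqref{complete}, the convex hull of the vectors $f(x,\mu_{y_*})$ contains the ball of radius $c_*$ around $0$. Since $J(x,\cdot)$ is convex, every velocity of norm at most $c_*$ equals $f(x,\mu)$ for some $\mu$ with $J(x,\mu)\le C$. By measurable selection, a segment $[x,x']$ in the $\rho_0$-neighbourhood of $\bar D$, run at speed $c_*$, has action at most $C|x-x'|$. In particular, $U<\infty$.

\textbf{Step 2 (Paths of small action).} By Theorem \ref{main}(a) and (b), applied to the whole space, a path of zero action starts from every point. Such paths extend to $[0,\infty)$ by concatenation. They are averaged trajectories by Propositions \ref{upper} and \ref{DV}(c).

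Suppose that $U=0$. Take paths in $\bar D$ from $x_*$ to $\partial D$ whose actions tend to $0$. If their durations are bounded, extend them by paths of zero action to a common interval. Otherwise keep only their last unit of time. In both cases Theorem \ref{main}(a) produces an averaged trajectory that starts in $\bar D$ and lies on $\partial D$ at a positive time. This contradicts the hypothesis, so $U>0$.

Let $B_\rho\subset D$ be a small open ball around $x_*$. For an integer $T$, let $F_T$ be the closed set of paths in $\bar D$ that are outside $B_\rho$ at the times $0,1,\dots,T$. Then $\inf_{F_{T_0}}I_{T_0}>0$ for some $T_0$. Otherwise, compactness and a diagonal argument would give an averaged trajectory that does not converge to $x_*$. By the additivity of the action,
\begin{equation}\label{long}
\inf_{F_T}I_T\to\infty\qquad\text{as }T\to\infty .
\end{equation}

\textbf{Step 3 (No early exit).} Let $F\subset\partial D$ be closed and $0<u<u'<U(F)$. We claim that
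\begin{equation}\label{early}
\PP\big(\tau^\de\le e^{u/\de},\ X^\de_{\tau^\de}\in F\big)\to0 .
\end{equation}
By Step 1, choose $\rho$ so that the infimum of the action over paths from $\bar B_\rho$ to $F$ exceeds $u'$. By \eqref{long}, choose $T$ with $\inf_{F_T}I_T>u'$. By \eqref{E2}, choose $M$ such that $\PP(\de|Y^\de_t|^2>M)\le Ce^{-u'/\de}$ for all $t$.

Averaged trajectories starting from $x$ stay in $D$, so $\PP(\tau^\de\le T)\to0$. Suppose that $T<\tau^\de\le e^{u/\de}$ and $X^\de_{\tau^\de}\in F$. Considering the last $T+1$ integer times before the exit, we find an integer $k\le e^{u/\de}$ for which one of the following occurs:
\begin{itemize}
\item $X^\de_{k+\cdot}\in F_T$;
\item $X^\de_k\in\bar B_\rho$, and $X^\de$ visits $F$ during $[k,k+T+1]$.
\end{itemize}
By the Markov property, the choice of $M$ and Theorem \ref{main}(b), each of these events has probability at most $Ce^{-u'/\de}$, uniformly in $k$. Summing over $k$ proves \eqref{early}.

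\textbf{Step 4 (The mean exit time).} Let $\eta>0$. From any point of $\bar D$, concatenate:
\begin{itemize}
\item a path of zero action into $B_\rho$, of duration at most $T_0$;
\item a segment to $x_*$;
\item a nearly optimal path in $\bar D$ from $x_*$ to $\partial D$;
\item a short segment to a point outside $\bar D$.
\end{itemize}
For small $\rho$, this path lies in $\cO$ and has action less than $U+\eta/2$. Its duration is bounded by some $T$ independent of the starting point. By Theorem \ref{main}(c), for small $\de$, the probability of leaving $D$ by time $T$ is at least $q=e^{-(U+\eta)/\de}$, for all initial data with $x\in\bar D$ and $\de|y|^2\le1$.

Let $N_n$ be the number of $k<n$ with $\de|Y^\de_{kT}|^2\le1$. By \eqref{E3}, $\PP(N_n<n/2)\le e^{-n}$ for all $n$ when $\de$ is small. By the Markov property, $\EE[1_{\{\tau^\de>nT\}}(1-q)^{-N_n}]\le1$. Hence
\[
\PP(\tau^\de>nT)\le e^{-n}+(1-q)^{n/2},
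\]
and $\EE\tau^\de\le CT/q$. Thus $\limsup\de\log\EE\tau^\de\le U$.

Together with Markov's inequality and \eqref{early} for $F=\partial D$, this proves both limits in Theorem \ref{exit}. If $U(F)>U$, apply \eqref{early} with $u\in(U,U(F))$ to obtain $\PP(X^\de_{\tau^\de}\in F)\to0$. \qed

\section{Appendix}

\subsection{Estimates for the slow equation}
In the Burgers case, $\la B(x),x\ra=0$, $|B(x)|\le C\|x\|^2$ and $\|B(x)\|_{\VV^{-1}}\le C|x|\|x\|$; see \cite[Section 5]{SWXY}. Also $\la B(x+z)-B(x),z\ra=\frac12\int z^2\partial_\xi x\,d\xi$. Hence
\begin{equation}\label{mono}
2\la Az+B(x+z)-B(x),z\ra\le\la Az,z\ra+C\|x\|^2|z|^2,\qquad x,z\in\VV .
\end{equation}
The energy estimates obtained by testing with $\varphi$ and with $A\varphi$ give the following standard lemma. In the ODE case, both \eqref{mono} and the lemma are trivial.

\begin{lemma}\label{burgers}
Let $u(t,\cdot):\HH\to\HH$ be $L_f$-Lipschitz and measurable in $t$, with $u(\cdot,0)\in L^2(0,T;\HH)$. For $x\in\HH$, the equation $\dot\varphi=A\varphi+B(\varphi)+u(t,\varphi)$, $\varphi_0=x$, has a unique solution in $C([0,T];\HH)\cap L^2(0,T;\VV)\cap H^1(0,T;\VV^{-1})$. Its norm in this space is bounded in terms of $T$, $|x|$ and $\|u(\cdot,0)\|_{L^2}$. If $x\in\VV$, then $\varphi\in C([0,T];\VV)$ and $\dot\varphi,A\varphi\in L^2(0,T;\HH)$.
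\end{lemma}

\subsection{Proof of Lemma \ref{map}}
We write $\nu,g,\sigma$ for their values at $p$, and $H^s$ for the Sobolev spaces of mean-zero functions on the torus. For the basic theory of the equation see \cite{KS}. We have
\begin{equation}\label{NSineq}
\la\cN(y,z),z\ra=0,\qquad|\la\cN(z,y),z\ra|\le|\mathcal Kz|_{L^\infty}\|y\||z|\le C\|z\|\|y\||z|,
\end{equation}
and $\|\cN(y,z)\|_{H^{-1}}\le C|y|\|z\|$. Write $Y=v+\sigma w$. The function $v$ lies in $\mathcal X=L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$, with a bound that is uniform for bounded data. By parabolic regularity,
\begin{equation}\label{reg}
v\in L^2(\tfrac12,1;H^2)\cap H^1(\tfrac12,1;\KK).
\end{equation}

\emph{Proof of (i).} The equation for $v$ is given by a continuous quadratic map from $\mathcal X\times\cW$ to $L^2(0,1;H^{-1})$, and its linearization in $v$ is a well-posed parabolic problem. The implicit function theorem gives the $C^1$ property. The Lipschitz bound follows from \eqref{NSineq} and Gronwall's lemma.

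\emph{Proof of (ii).} By the Aubin--Lions lemma, every subsequence of $(v_n)$ has a further subsequence that converges in $L^2(0,1;\KK)$ and weakly in $\mathcal X$. The limit solves the limiting equation, so it equals $v$. Along a further subsequence, $v_n(t_0)\to v(t_0)$ strongly for some $t_0\in(0,1)$. Continuous dependence on the data on $[t_0,1]$ gives strong convergence at time $1$.

\emph{Proof of (iii).} We use the quadratic variation argument of Mattingly and Pardoux \cite{MP}. Let $w=\sum_jw_je_j$ in an orthonormal basis of $E$. For a.e.\ $w$, the covariations of the $w_j$ along dyadic partitions are those of Brownian motion. Fix such a $w$.

Let $\psi_1$ be orthogonal to the image of the smooth paths. Let $\psi\in\mathcal X$ solve the backward adjoint of the linearized equation $\dot z=\nu\Delta z+\tN(Y,z)$, with $\psi(1)=\psi_1$. Then $\int_0^1\la\psi,\sigma\dot u\ra\,dt=0$ for every smooth $u\in\cW$, so $\psi(t)\perp E$ for all $t$.

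Let $a$ be a trigonometric polynomial with $\la\psi,a\ra=0$ on $[\frac12,1]$. Differentiating this identity gives
\[
\la\psi,\nu\Delta a+\tN(v,a)\ra+\sum_jw_j\,\la\psi,\tN(\sigma e_j,a)\ra=0\qquad\text{on }[\tfrac12,1].
\]
By \eqref{reg}, $\tN(v,a)$ lies in $L^2(H^1)\cap H^1(H^{-1})$ on this interval, as does $\psi$. So all the brackets above are absolutely continuous in time. The quadratic variation of the left side is therefore $\sum_j\int\la\psi,\tN(\sigma e_j,a)\ra^2dt$, and it must vanish. Thus $\psi\perp\tN(E,a)$ on $[\frac12,1]$.

A direct computation gives
\[
\tN(e^{il\cdot\xi},e^{ij\cdot\xi})=\pm(l^\perp\!\cdot j)\big(|l|^{-2}-|j|^{-2}\big)e^{i(l+j)\cdot\xi}.
\]
Consequently,
\begin{equation}\label{alg}
E_{l+j}\subset\operatorname{span}\tN(E_l,E_j)\qquad\text{if }l\nparallel j\text{ and }|l|\ne|j| .
\end{equation}
By (A2) and induction, $\psi_1$ is orthogonal to every $E_k$. Hence $\psi_1=0$.

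\emph{Proof of (iv).} Approximate controllability is due to Agrachev and Sarychev \cite{AS}. We follow the scaling method of Glatt-Holtz, Herzog and Mattingly \cite{GHM}, and keep track of the time integral of the trajectory.

Write $y\leadsto y'$ if for every $\eta>0$ there are $t\in(0,\eta)$ and $w\in\cW$ such that $Y=\Phi(p,y,w)$ satisfies $|Y_t-y'|<\eta$ and $\int_0^t|Y_s|\,ds<\eta$. By (i), this relation is transitive. So
\[
\mathcal S=\{u\in\KK:\ y\leadsto y+u\text{ for all }y\}
\]
is a closed additive semigroup. We show that $\mathcal S=\KK$.

Let $a(s)$, $s\le t$, be a smooth path with $|\nabla a|_{L^\infty}\le Ct^{-1/2}$ that solves the same equation as $Y$, up to an error of norm at most $Ct^{-1/2}$ in $\KK$. Since $|\la\cN(z,a),z\ra|\le|\nabla a|_{L^\infty}|z|^2$, Gronwall's lemma gives
\begin{equation}\label{approx}
\sup_{s\le t}|Y_s-a(s)|\le e^{C\sqrt t}\big(|Y_0-a(0)|+C\sqrt t\big).
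\end{equation}
Let $\hat y$ be a trigonometric polynomial close to $y$. For $e\in E$, apply \eqref{approx} with $\sigma w(s)=se/t$ and $a(s)=\hat y+se/t$. Letting $t\to0$ and then $\hat y\to y$ shows that $E\subset\mathcal S$.

Next, let $\zeta$ be a trigonometric polynomial with $\RR\zeta\subset\mathcal S$. Move from $y$ to $y+t^{-1/2}\zeta$, run the equation with $w=0$ for time $t$, and then move by $-t^{-1/2}\zeta$. In the middle stage, \eqref{approx} applies with
\[
a(s)=\hat y+t^{-1/2}\zeta+\tfrac st\,\cN(\zeta),
\]
and the time integral of $|Y|$ is $O(\sqrt t)$. Hence $\cN(\zeta)\in\mathcal S$.

The map $\cN$ vanishes on each $E_k$. If $E_l,E_j\subset\mathcal S$, we may take $\zeta=\zeta_1+\zeta_2$ with $\zeta_1\in E_l$, $\zeta_2\in E_j$, and we get $\tN(\zeta_1,\zeta_2)\in\mathcal S$. Thus $\operatorname{span}\tN(E_l,E_j)\subset\mathcal S$. By \eqref{alg} and (A2), $\mathcal S=\KK$.

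Finally, choose $k$ and $\eta'>0$ such that solutions with $w=0$ starting in $B(y_*,\eta')$ stay within $\eta/2$ of $y_*$ for time $1/k$. On each interval $[i/k,(i+1)/k]$, steer the solution into $B(y_*,\eta')$ with $\int|Y-y_*|\,ds<\eta/(2k)$, and then keep $w$ constant. The resulting $w$ satisfies \eqref{hold}. The set of all $w$ satisfying \eqref{hold} is open, so it has positive Wiener measure for each $(p,y)$. By (ii) and Fatou's lemma, this measure is lower semicontinuous in $(p,y)$, with the weak topology in $y$. It therefore has a positive minimum on $\{|p|\le R,\ |y|\le R\}$. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Agrachev and A. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, \emph{Comm. Math. Phys.} 265 (2006).
\bibitem{BGTV} F. Bouchet, T. Grafke, T. Tangarife and E. Vanden-Eijnden, Large deviations in fast--slow systems, \emph{J. Stat. Phys.} 162 (2016).
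\bibitem{BDG} A. Budhiraja, P. Dupuis and A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, \emph{Electron. J. Probab.} 23 (2018).
\bibitem{Ce} S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations, \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DSXZ} Z. Dong, X. Sun, H. Xiao and J. Zhai, Averaging principle for one dimensional stochastic Burgers equation, \emph{J. Differential Equations} 265 (2018).
\bibitem{DE} P. Dupuis and R. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{FW} M. Freidlin and A. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998.
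\bibitem{GHM} N. Glatt-Holtz, D. Herzog and J. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, \emph{Ann. PDE} 4 (2018).
\bibitem{HM} M. Hairer and J. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).
\bibitem{Ha} K. Hasselmann, Stochastic climate models. Part I. Theory, \emph{Tellus} 28 (1976).
\bibitem{HLY} W. Hong, W. Liu and L. Yang, Large deviation principle for multi-scale fully local monotone stochastic dynamical systems with multiplicative noise, arXiv:2402.18108.
\bibitem{HSS} W. Hu, M. Salins and K. Spiliopoulos, Large deviations and averaging for systems of slow--fast stochastic reaction--diffusion equations, arXiv:1710.02618.
\bibitem{JNPS} V. Jak\v si\'c, V. Nersesyan, C.-A. Pillet and A. Shirikyan, Large deviations and mixing for dissipative PDEs with unbounded random kicks, \emph{Nonlinearity} 31 (2018).
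\bibitem{Kh} R. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).
\bibitem{Ki} Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, \emph{Mem. Amer. Math. Soc.} 201 (2009).
\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010).
\bibitem{MP} J. Mattingly and \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier--Stokes equation, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{NPX} V. Nersesyan, X. Peng and L. Xu, Large deviations principle via Malliavin calculus for the Navier--Stokes system driven by a degenerate white-in-time noise, arXiv:2201.12977.
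\bibitem{Pu} A. Puhalskii, On large deviations of coupled diffusions with time scale separation, \emph{Ann. Probab.} 44 (2016).
\bibitem{SWXY} X. Sun, R. Wang, L. Xu and X. Yang, Large deviation for two-time-scale stochastic Burgers equation, arXiv:1811.00290.
\bibitem{Ve} A. Veretennikov, On large deviations in the averaging principle for SDEs with a ``full dependence'', \emph{Ann. Probab.} 27 (1999).
\bibitem{WRD} W. Wang, A. J. Roberts and J. Duan, Large deviations for slow--fast stochastic partial differential equations, arXiv:1001.4826.
\end{thebibliography}

\end{document}
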